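\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,paralist,cite}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Gumbel Fluctuations of the Maximum of the KPZ Fixed Point\\ with General Initial Data}
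\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the maximum of the KPZ fixed point, with general deterministic initial data and a general trend, to be asymptotically Gumbel. The condition is a first-order law of large numbers. It extends the Gumbel limit of Chen and Pu for the Airy$_1$ process from flat data to all data of size $o((\log|x|)^{2/3})$, and this growth condition is sharp. For bounded data, we express the centering through a Pickands-type functional and show that the highest peaks converge to a Poisson process with independent Bessel profiles. The proof combines a Fredholm expansion over a unit square with correlation inequalities for the Airy sheet.
\end{abstract}

\section{Introduction}

\subsection{The maximum for general initial data}
The KPZ fixed point, constructed by Matetski, Quastel and Remenik~\cite{MQR}, describes the large-scale height profile of growth models in the Kardar--Parisi--Zhang class. Its profile at time one, started from $f$, is
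\[
\fh(y)=\max_{x\in\R}\{f(x)+\cS(x,y)\},
\]
where $\cS$ is the Airy sheet~\cite{DOV,NQR}. For $f=0$, it has the law of $2^{1/3}\mathcal A_1(2^{-2/3}y)$, with $\mathcal A_1$ the Airy$_1$ process. Put
\[
\cM_N:=\max_{0\le y\le N}\fh(y),\qquad \lambda_N:=\Bigl(\frac34\log N\Bigr)^{1/3}.
\]
In the flat case, Pu~\cite{Pu} showed that $\cM_N/\lambda_N^2\to1$; see also Basu and Bhattacharjee~\cite{BB}. Chen and Pu~\cite{CP} then proved that $2\lambda_N(\cM_N-a_N)$ has a Gumbel limit for an explicit $a_N$, and observed that this can also be obtained from the persistence estimates of Ferrari and Liu~\cite{FL}. Both arguments are specific to flat data and a constant level.

We remove both restrictions. Let $f,g:\R\to[-\infty,\infty)$ be deterministic, upper semicontinuous and not identically $-\infty$. For $p=(x,y)$, set
\begin{equation}\label{eq:phi}
\phi(p):=f(x)+g(y)-(x-y)^2,\qquad \cR(p):=\cS(p)+(x-y)^2.
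\end{equation}
The field $\cR$ is stationary on $\R^2$. We study
\[
X:=\max_{y\in\R}\{\fh(y)+g(y)\}=\max_{p\in\R^2}\{\phi(p)+\cR(p)\},\qquad U:=\cR(p^*),
\]
where $p^*$ is the lexicographically first maximizer. Thus, $U$ is the random part of the maximum. To ensure that $p^*$ exists, we take $(f,g)$ \emph{admissible}: $\limsup_{|p|\to\infty}\phi(p)/|p|<0$. This holds, for instance, if $f(x)\le C(1+|x|)$ and $g=-\infty$ outside a compact set. Taking $g=0$ on $[0,N]$ and $g=-\infty$ elsewhere gives $X=\cM_N$.

\begin{theorem}\label{thm:main}
Let $(f_n,g_n)$ be any sequence of admissible pairs, with associated variables $X_n,U_n$, and let $b_n>0$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There are $a_n\in\R$ such that $\Pp\{X_n\le a_n+b_nz\}\to e^{-e^{-z}}$ for every $z\in\R$.
\item $b_n\to0$, and $4b_n^2U_n\to1$ in probability.
\end{enumerate}
\end{theorem}

No stationarity, regularity or uniformity in $n$ is assumed. The next theorem identifies the centering and describes the other laws that can appear. Write $Q_p=p+[0,1]^2$, $X(Q)=\max_Q(\phi+\cR)$ and
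\[
\Lambda(a):=\int_{\R^2}\Pp\{X(Q_p)>a\}\,dp.
\]

\begin{theorem}\label{thm:poisson}
\textup{(a)} There are absolute constants $C,D_0$ such that, for every admissible pair and every $a$ with $D:=a-\max\phi\ge D_0$,
\[
\bigl|\Pp\{X\le a\}-e^{-\Lambda(a)}\bigr|\le C\,\frac{(\log D)^3}{D}.
\]
\textup{(b)} Suppose that $X_n-\max\phi_n\to\infty$ in probability. For large $n$, there are $a_n$ with $\Lambda_n(a_n)=1$ and probability measures $\nu_n$ on $(0,\infty)$ such that
\[
\sup_{t\in\R}\left|\Pp\{X_n\le a_n+t\}-\exp\left\{-\int e^{-\theta t}\,\nu_n(d\theta)\right\}\right|\longrightarrow0.
\]
\end{theorem}

We return to $\cM_N$. Fix any $r>0$ and put $\bar f(x):=\max_{[x,x+r]}f$. Stating the assumptions through $\bar f$ allows data such as a periodic array of narrow wedges.

\begin{corollary}\label{cor:growth}
\textup{(a)} If $|\bar f(x)|=o((\log|x|)^{2/3})$ as $|x|\to\infty$, then there are $a_N$ such that
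\begin{equation}\label{eq:gumbel}
\lim_{N\to\infty}\Pp\{2\lambda_N(\cM_N-a_N)\le z\}=e^{-e^{-z}},\qquad z\in\R.
\end{equation}
If $\bar f$ is bounded, then $[0,N]$ may be replaced by any compact set that meets exactly $N$ of the intervals $[j,j+1)$, $j\in\mathbb Z$.

\textup{(b)} For every $\eps\in(0,1)$, there is $f$ with $0\le f(x)\le\eps(\log(2+|x|))^{2/3}$ such that, for suitable $a_N$ and along a subsequence,
\[
\Pp\{2\lambda_N(\cM_N-a_N)\le z\}\longrightarrow\exp\bigl\{-e^{-z}-e^{-\sqrt{1-\eps}\,z}\bigr\}.
\]
For this $f$, no normalization of $\cM_N$ has a Gumbel limit.
\end{corollary}

\subsection{The centering and the shape of the peaks}
Let $B$ be a standard two-sided Brownian motion and $W(s)=\sqrt2B(s)-|s|$. Define
\[
\cH_\lambda(f):=\Ee\sup_{x\in\R}\exp\{2\lambda f(x)+W(4\lambda^2x)\}.
\]
For constant $f$ on an interval, this is the functional that defines Pickands' constant~\cite{Pickands}. We write $f|_I$ for the function equal to $f$ on $I$ and to $-\infty$ elsewhere. Let
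\[
\cB(s):=-\bigl\|\sqrt2\,\mathbf B(s)+s\mathbf e\bigr\|_2,\qquad s\in\R,
\]
where $\mathbf B$ is a standard two-sided Brownian motion in $\R^3$ and $\mathbf e$ is a unit vector. Call $y\in[0,N]$ a \emph{peak} if it is the leftmost maximizer of $\fh$ on $[y-1,y+1]$.

\begin{theorem}\label{thm:peaks}
Suppose that $\bar f$ is bounded. With $\lambda=\lambda_N$, put
\begin{equation}\label{eq:aN}
a_N=\frac{\lambda^2}3+\frac1{2\lambda}\log\frac{\cH_\lambda(f|_{[0,N]})}{4\sqrt{2\pi}\,\lambda^{3/2}},
\qquad F_N(y)=\frac{\cH_\lambda(f|_{[0,y]})}{\cH_\lambda(f|_{[0,N]})}.
\end{equation}
Then~\eqref{eq:gumbel} holds. Moreover, consider the point process with atoms
\[
\Bigl(F_N(y),\ 2\lambda(\fh(y)-a_N),\ 2\lambda\bigl(\fh(y+\tfrac{\cdot}{4\lambda^2})-\fh(y)\bigr)\Bigr),\qquad y\text{ a peak}.
\]
For every $z_0$, its restriction to $[0,1]\times(z_0,\infty)\times C(\R)$ converges in law to a Poisson process with intensity $dt\otimes e^{-z}dz\otimes\Pp\{\cB\in\cdot\}$. Here $C(\R)$ carries the locally uniform topology.
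\end{theorem}

\paragraph{The flat case.}
For $f=0$, Lemma~\ref{lem:mu} gives $\cH_\lambda(f|_{[0,N]})\sim4\lambda^2N$. Hence $F_N(y)=y/N+o(1)$ and
\[
a_N=\lambda^2+\frac1{4\lambda}\log\frac{\lambda}{2\pi}+o(1/\lambda).
\]
Replacing $N$ by $2^{2/3}N$ and dividing heights by $2^{1/3}$, we recover~\cite[Theorem 1.1]{CP}, including its constant $\log(3/(2\pi^3))$. The joint profile near several extreme peaks was left open for the Airy$_1$ process in~\cite[Section 1.5]{CP}. Theorem~\ref{thm:peaks} determines it.

\subsection{The tail over a unit square}
A unit square always means a set $Q_p$. Its \emph{depth} at level $a$ is $u=a-\max_Q\phi$; squares of infinite depth are ignored. The law of $\cR(p)$ is GUE Tracy--Widom, so by~\cite{BBD},
\[
\Psi(u):=\Pp\{\cR(0,0)>u\}\sim\frac{e^{-\frac43u^{3/2}}}{16\pi u^{3/2}}.
\]
Distances in $\R^2$ are taken in the supremum norm. The constants $C,c,u_0>0$ in the next three propositions are absolute.

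\begin{proposition}\label{prop:tail}
Let $Q$ be a unit square of depth $u\ge u_0$ at level $a$. The law of $X(Q)$ has no atoms, and
\begin{equation}\label{eq:tail}
\Psi(u)\le\Pp\{X(Q)>a\}\le\Pp\{\max\nolimits_Q\cR\ge u\}\le Cu^2\Psi(u).
\end{equation}
Uniformly in $f$, $g$ and $|t|\le1$,
\begin{equation}\label{eq:shift}
\Pp\{X(Q)>a+t\}=\Pp\{X(Q)>a\}\exp\bigl\{-2t\sqrt u+O(|t|+e^{-cu})\bigr\}.
\end{equation}
\end{proposition}

The polynomial factor in the tail depends on the fine structure of $f$ and $g$. By~\eqref{eq:shift}, the response to a small change of level depends only on the depth. This explains why a first-order condition suffices in Theorem~\ref{thm:main}.

\subsection{Nearby and distant squares}
The second ingredient shows that a cluster of exceedances is very small.

\begin{proposition}\label{prop:near}
Let $u\ge u_0$ and $1/u\le\eta\le1$. For any unit squares $Q_1,Q_2$, possibly equal,
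\[
\Pp\bigl\{\exists\,p_i\in Q_i:\ |p_1-p_2|\ge\eta,\ \cR(p_1)\ge u,\ \cR(p_2)\ge u\bigr\}\le u^Ce^{-cu\eta}\,\Psi(u).
\]
\end{proposition}

Parallel to the axes, $\cR$ is an Airy$_2$ process, whose correlations decay only polynomially. For distant squares we therefore need a bound relative to the product of the two probabilities.

\begin{proposition}\label{prop:far}
Let $Q_1$ be a unit square, $Q_2=Q_1+(\alpha,\beta)$ and $d=\max(|\alpha|,|\beta|)$. Suppose that $\alpha\beta\ge-4d$. Let $\phi_1,\phi_2$ have the form~\eqref{eq:phi}, and put $A_i=\{\max_{Q_i}(\phi_i+\cR)>0\}$ and $u_i=-\max_{Q_i}\phi_i$. If $u_0\le u_1,u_2\le d^{1/18}$, then
\[
\Cov(\mathbf 1_{A_1},\mathbf 1_{A_2})\le C\bigl(d^{-1/18}+e^{-c\min(u_1,u_2)}\bigr)\Pp(A_1)\Pp(A_2)+Ce^{-d^{1/9}}.
\]
\end{proposition}

\subsection{From pairs of squares to the limit}
We cover the plane by a grid of unit squares. Association reduces Poisson approximation to a sum of covariances. Propositions~\ref{prop:near} and~\ref{prop:far} bound this sum over disjoint squares, and the form of $\phi$ supplies the geometric condition $\alpha\beta\ge-4d$. Touching squares require another argument, since $f$ and $g$ may concentrate all exceedances near the grid lines. We average over translations of the grid and select one that rarely cuts a cluster. The resulting intensity is, by~\eqref{eq:shift}, a mixture of exponential functions of the level. It reduces to a single exponential exactly when the relevant depths are asymptotically equal.

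\subsection{Earlier work and further questions}
The plan of combining a local tail with bounds on joint exceedances goes back to Pickands~\cite{Pickands} and was carried out for $\mathcal A_1$ in~\cite{CP}. We take the use of exponential weights at the saddle point from~\cite{FL,CP}, and the use of association and Newman's inequality from~\cite{Pu,CP}. Our local expansion starts from the determinant formula of~\cite{MQR}.

Ganguly and Hegde~\cite{GH} obtained sharp upper-tail estimates, also for general data, by methods that include a BK inequality. Upper-tail large deviations of the directed landscape are studied in~\cite{DDV}. The link between disjoint geodesics and the strict quadrangle inequality is well known; see~\cite{GZ}. Liu and Zhang~\cite{LZ} identified the profile $W$ for narrow-wedge data conditioned to be high at a fixed point, a property they attribute to Dauvergne. The passage from $W$ to $\cB$ is known from the theory of the Brown--Resnick process~\cite{BR,KSH,EKS}.

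Our contributions are the criterion in Theorem~\ref{thm:main}, the uniform approximation behind it, the sharp growth condition, and the extremal process. We do not recover the second term in the fixed-interval expansion of~\cite{CP}, and we do not claim that the rate in Theorem~\ref{thm:poisson}(a) is optimal. The joint law of the maxima at several times is also not treated.

Section~\ref{sec:tail} proves Proposition~\ref{prop:tail}, and Section~\ref{sec:pairs} proves Propositions~\ref{prop:near} and~\ref{prop:far}. Theorem~\ref{thm:poisson} is proved in Section~\ref{sec:poisson}, Theorem~\ref{thm:main} and Corollary~\ref{cor:growth} in Section~\ref{sec:main}, and Theorem~\ref{thm:peaks} in Section~\ref{sec:peaks}. The appendix puts the determinant formula into the form we use.

\section{Sharp tails over a bounded square}\label{sec:tail}

\subsection{The Airy sheet}
We use the following facts. The first three come from~\cite[Sections 9 and 10]{DOV} and the last from~\cite[Theorem 1.7]{DV}.
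\begin{enumerate}
\item[(S1)] The law of $\cR$ is invariant under translations of $\R^2$ and under $(x,y)\mapsto(-y,-x)$.
\item[(S2)] The H\"older norm of $\cR$ satisfies $\Pp\{\|\cR\|_{C^{1/3}([0,1]^2)}>t\}\le Ce^{-ct^{3/2}}$.
\item[(S3)] Let $\sigma,\tau>0$, $\sigma+\tau=1$ and $m(x,y)=\sigma x+\tau y$. We may write
\begin{equation}\label{eq:split}
\cR(x,y)=\max_{z\in\R}\Bigl\{\cR'(x,z)+\cR''(z,y)-\frac{(z-m(x,y))^2}{\sigma\tau}\Bigr\},
\end{equation}
where $\cR',\cR''$ are independent copies of $\tau^{1/3}\cR(\tau^{-2/3}\cdot)$ and $\sigma^{1/3}\cR(\sigma^{-2/3}\cdot)$.
\item[(S4)] In a suitable coupling, $\cS$ is the locally uniform limit of rescaled point-to-point passage times $\cS_n$ in last-passage percolation with independent geometric weights. The centering is a function of $x$ plus a function of $y$.
\end{enumerate}
By (S1) and (S2), almost surely $\cR(p)=o(|p|)$. Hence $p^*$ exists for admissible pairs.

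\subsection{A Brownian measure}
Let $\mu$ be the law of $\zeta=v+W$ under the measure $e^{-v}dv\otimes\Pp$, $v\in\R$. It is invariant under shifts of the time variable~\cite{BR,KSH}. Integration in $v$ gives
\[
\cH_\lambda(f)=\mu(E_f),\qquad E_f:=\Bigl\{\zeta:\ \sup_x\bigl(2\lambda f(x)+\zeta(4\lambda^2x)\bigr)>0\Bigr\}.
\]
In particular, $\cH_\lambda$ is translation invariant and $\cH_\lambda(f)\ge e^{2\lambda\sup f}$.

\begin{lemma}\label{lem:mu}
\textup{(a)} $\mu\{\sup_{[0,t]}\zeta>0\}=t+O(1)$ for $t\ge0$.

\textup{(b)} $\mu\{\sup_{s\le0}\zeta(s)>v,\ \sup_{s\ge t}\zeta(s)>v\}\le4e^{-v-t/4}$ for $t\ge0$.

\textup{(c)} Under $\mu$, the maximizer $s^*$ is unique, and $(s^*,\zeta(s^*),\zeta(s^*+\cdot)-\zeta(s^*))$ has law $ds\otimes e^{-z}dz\otimes\Pp\{\cB\in\cdot\}$.
\end{lemma}
\begin{proof}
By the reflection principle, the mass in (a) equals $\Ee V_++2\Pp\{V>0\}$ with $V\sim{\rm N}(t,2t)$; see~\eqref{eq:H0} below. For (b), let $A=\sup_{s\le0}W$ and $A'=\sup_{s\ge t}W$. These are independent, and $A$ is standard exponential. The mass equals $e^{-v}\Ee\min(e^A,e^{A'})\le e^{-v}\Ee e^{A/2}\,\Ee e^{A'/2}=4e^{-v-t/4}$.

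Part (c) is the representation of~\cite{EKS}, and we recall the argument. On $\{s^*>0\}$, Williams' decomposition~\cite{Williams,RP} shows that, given the path up to $s^*$, the increments after $s^*$ have the law of $\cB$ on $[0,\infty)$. Shift invariance removes the restriction $s^*>0$, and reflection gives the same statement to the left of $s^*$. By the behavior of $\mu$ under horizontal and vertical shifts, $(s^*,\zeta(s^*))$ has law $\kappa\,ds\,e^{-z}dz$ for some $\kappa$. By (b), $\kappa t$ differs from the mass in (a) by at most $8$, so $\kappa=1$.
\end{proof}

\subsection{The Fredholm expansion}
Let $0<T\le1$ and $\lambda\ge2$, and suppose that $f=g=-\infty$ outside $[0,T]$. Write $p_T(b)=(4\pi T)^{-1/2}e^{-b^2/4T}$ and
\[
H_f(b,b')=p_T(b-b')\,\Pp\{\beta(x)\le f(x)\text{ for some }x\in[0,T]\},
\]
where $\beta$ is a Brownian bridge from $b$ to $b'$ with diffusion coefficient $2$. Put
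\[
G(s)=e^{-2T^3/3-Ts}\Ai(s+T^2)=\frac1{2\pi i}\int_{\lambda+i\R}e^{w^3/3-Tw^2-sw}\,dw,
\]
and let $G_a$ be the kernel $G(a-b-c)$. As explained in Appendix~\ref{app}, the formula of~\cite{MQR} reads
\begin{equation}\label{eq:det}
\Pp\{X\le a\}=\det(I-H_fG_aH_gG_a).
\end{equation}

Parametrizing the contour gives, with $V\sim{\rm N}(0,\frac1{2(\lambda-T)})$,
\begin{equation}\label{eq:chi}
G(s)=\frac{e^{\lambda^3/3-T\lambda^2-\lambda s}}{\sqrt{4\pi(\lambda-T)}}\,\chi(s),\qquad
\chi(s)=\Ee\,e^{iV(\lambda^2-2T\lambda-s)-iV^3/3}.
\end{equation}
Thus $|\chi|\le1$. Introduce the positive measure
\[
\widehat H_f(db,db')=2\lambda e^{\lambda(b+b')-T\lambda^2}H_f(b,b')\,db\,db'.
\]
By the Cameron--Martin formula, it is the image of $\mu$ restricted to $E_f$ under the map $\zeta\mapsto-(\zeta(0),\zeta(4\lambda^2T))/(2\lambda)$. Its total mass is $\cH_\lambda(f)$. Set
\begin{equation}\label{eq:omega}
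\omega=\frac{e^{2\lambda^3/3-2\lambda a}}{16\pi\lambda^2(\lambda-T)},\qquad \rho=\omega\,\cH_\lambda(f)\cH_\lambda(g).
\end{equation}
The Cauchy--Binet identity turns the Fredholm series of~\eqref{eq:det} into
\begin{equation}\label{eq:series}
\sum_{n\ge0}\frac{(-\omega)^n}{n!^2}\int\det[\chi(a-b_i'-c_j)]\det[\chi(a-c_i'-b_j)]\prod_{i=1}^n\widehat H_f(db_i,db_i')\,\widehat H_g(dc_i,dc_i').
\end{equation}
By Hadamard's inequality, the $n$th term has modulus at most $n^n\rho^n/n!^2\le\rho^n$. The series is therefore continuous in $a$, so $X$ has no atoms. When $\rho\le1/2$,
\begin{equation}\label{eq:first}
\Bigl|\Pp\{X>a\}-\omega\int\chi(a-b'-c)\,\chi(a-c'-b)\,\widehat H_f(db,db')\,\widehat H_g(dc,dc')\Bigr|\le2\rho^2.
\end{equation}
Consequently, for every $a$,
\begin{equation}\label{eq:upper}
\Pp\{X\ge a\}\le2\rho.
\end{equation}

Now let $\max f=\max g=0$ and $T\ge1/\lambda$. Both measures are dominated by the one for the zero function on $[0,T]$. By reflection, its density is
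\begin{equation}\label{eq:H0}
\begin{cases}
2\lambda\,p_T(b+b'-2T\lambda),&b,b'>0,\\
2\lambda\,e^{2\lambda\min(b,b')}p_T(|b-b'|-2T\lambda),&\text{otherwise}.
\end{cases}
\end{equation}
Its mass is at most $C\lambda^2$, and its mass outside $[-4T\lambda,4T\lambda]^2$ is at most $C\lambda^2e^{-T\lambda^2}$. Let $\mathcal I(a)$ be the main term of~\eqref{eq:first}, with the integral restricted to $\Omega=[-4T\lambda,4T\lambda]^4$. For $\rho\le1/2$, we obtain
\begin{equation}\label{eq:restricted}
\Pp\{X>a\}=\mathcal I(a)+O\bigl(\lambda^4e^{-T\lambda^2}\omega+\lambda^8\omega^2\bigr).
\end{equation}

\subsection{Unit squares and small squares}
\begin{proof}[Proof of Proposition~\ref{prop:tail}]
A translate of $\phi$ again has the form~\eqref{eq:phi}. By (S1), we may assume that $Q=[0,1]^2$ and that $f=g=-\infty$ outside $[0,1]$. We have seen that there are no atoms. Put $\lambda=\sqrt u$.

The first two inequalities in~\eqref{eq:tail} are immediate. For the third, cover $Q$ by $O(\lambda)$ squares of side $T=\lambda^{-1/2}$. On $[0,T]^2$, the inequality $\cR\ge u$ implies $\cS\ge u-1/\lambda$. By~\eqref{eq:upper} and Lemma~\ref{lem:mu}(a), each small square contributes at most $Ce^{-4\lambda^3/3}$. This gives~\eqref{eq:tail}.

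For~\eqref{eq:shift}, take $T=1$ and absorb constants into $a$ so that $\max f=\max g=0$. Then $u-1\le a\le u$. At the level $a+t$, both $\omega$ and the exceedance probability are $\exp\{-\frac43\lambda^3+O(\lambda)\}$. Thus~\eqref{eq:restricted} yields $\Pp\{X>a+t\}=(1+O(e^{-cu}))\,\mathcal I(a+t)$, where
\[
\mathcal I(a+t)=\int_\Omega G(a+t-b'-c)\,G(a+t-c'-b)\,H_f(b,b')H_g(c,c')\,db\,db'\,dc\,dc'.
\]
On $\Omega$, the arguments of $G$ are $\lambda^2+O(\lambda)$. There $G>0$ and $G'/G=-\lambda+O(1)$, because $\Ai'(s)/\Ai(s)=-\sqrt s+O(1/s)$. The integrand is nonnegative, so $\mathcal I(a+t)=\mathcal I(a)e^{-2\lambda t+O(|t|)}$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $T=1/\lambda$. As $\lambda\to\infty$, we have $\Pp\{X>a\}=(1+o(1))\rho$, uniformly over $f,g$ supported in $[0,T]$ and levels with $|a-\max f-\max g-\lambda^2|\le\lambda^{1/4}$.
\end{lemma}
\begin{proof}
We may assume that $\max f=\max g=0$, so $\rho\ge\omega$. On $\Omega=[-4,4]^4$, the arguments of $\chi$ are $\lambda^2+O(\lambda^{1/4})$. Hence $\chi=1+O(\lambda^{-1/4})$ by~\eqref{eq:chi}, and $\mathcal I(a)\sim\rho$. Apply~\eqref{eq:restricted}.
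\end{proof}

\section{Two-square estimates and anti-clustering}\label{sec:pairs}

\subsection{Correlation inequalities}
In this subsection, the functions $\psi_i:\R^2\to[-\infty,\infty)$ are bounded above and equal to $-\infty$ outside a compact set. By (S4) and Harris' inequality, the variables $\sup(\psi_i+\cS)$ are associated, since association is preserved under weak limits and increasing maps~\cite{EPW}. We use the following form of Newman's inequality~\cite{Newman}.

\begin{lemma}\label{lem:newman}
Let $\mathbf Y_1,\dots,\mathbf Y_n$ be finite vectors of indicators of events $\{\sup(\psi_i+\cS)>0\}$, and let $|\mathbf Y|$ denote the sum of the entries of $\mathbf Y$. For any functions $\Phi_j$ with values in $[0,1]$,
\[
\Bigl|\Ee\prod_j\Phi_j(\mathbf Y_j)-\prod_j\Ee\Phi_j(\mathbf Y_j)\Bigr|\le\sum_{j<k}\Cov(|\mathbf Y_j|,|\mathbf Y_k|).
\]
\end{lemma}
\begin{proof}
If $\Phi,\Phi'$ take values in $[0,1]$, then $|\mathbf Y|\pm\Phi(\mathbf Y)$ and $|\mathbf Y'|\pm\Phi'(\mathbf Y')$ are nondecreasing. The four covariances between them are nonnegative. Adding these in pairs gives $|\Cov(\Phi,\Phi')|\le\Cov(|\mathbf Y|,|\mathbf Y'|)$. Now use induction on $n$.
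\end{proof}

For $p_i=(x_i,y_i)$, write $\square\cS(p_1,p_2)=\cS(x_1,y_1)+\cS(x_2,y_2)-\cS(x_1,y_2)-\cS(x_2,y_1)$.

\begin{lemma}\label{lem:BK}
The probability that there are $p_1,p_2$ with $\square\cS(p_1,p_2)>0$ and $\psi_i(p_i)+\cS(p_i)\ge0$, $i=1,2$, is at most $\prod_{i=1}^2\Pp\{\sup(\psi_i+\cS)\ge0\}$.
\end{lemma}
\begin{proof}
Fix $\eps>0$. On this event, for all large $n$ we have $\square\cS_n(p_1,p_2)>0$ and $\psi_i(p_i)+\cS_n(p_i)>-\eps$. The two lattice geodesics have no common vertex, since exchanging their ends at such a vertex would give $\square\cS_n(p_1,p_2)\le0$. Hence the increasing events $\{\sup(\psi_i+\cS_n)>-\eps\}$ occur disjointly. Apply the BK inequality for product measures~\cite{BK,AGH} and Fatou's lemma, and let $\eps\downarrow0$.
\end{proof}

\subsection{Nearby exceedances}
\begin{proof}[Proof of Proposition~\ref{prop:near}]
Write $Q_i=I_i\times J_i$ and $p_i=(x_i,y_i)$. By (S1) and relabeling, at the cost of a factor $4$ we only consider pairs with $y_2-y_1=|p_1-p_2|$. Use~\eqref{eq:split} with $\sigma=\eta/\sqrt u\in[u^{-3/2},1/4]$. Then $m(p_2)-m(p_1)\ge\eta/2$.

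\medskip\noindent\textbf{Step 1}.
Let $\mathcal Z$ be the closed $u$-neighborhood of $m(Q_1\cup Q_2)$. If the bracket in~\eqref{eq:split} is nonnegative and $|z-m(p)|\ge k$, then $\cR'$ or $\cR''$ is at least $2k^2$. By (S2), the probability that this happens for some $p\in Q_1\cup Q_2$ and $z\notin\mathcal Z$ is at most $Ce^{-cu^3}$. We discard this event. Put
\[
\xi'=\max_{(I_1\cup I_2)\times\mathcal Z}\cR',\qquad \xi''=\max_{\mathcal Z\times(J_1\cup J_2)}\cR'',
\]
and let $\xi'''$ be an independent copy of $\xi''$. Define independent $E_1,E_2,E_3\ge0$ by
\[
\xi'_+=\tau^{1/3}E_1^{2/3},\qquad \xi''_+=\sigma^{1/3}E_2^{2/3},\qquad \xi'''_+=\sigma^{1/3}E_3^{2/3}.
\]
A union bound and~\eqref{eq:tail} give $\Pp\{E_i>t\}\le u^C(1+t)e^{-4t/3}$. Chernoff's bound with exponent $\frac43-u^{-3/2}$ then gives
\begin{equation}\label{eq:energy}
\Pp\{E_1+E_2+E_3\ge u^{3/2}+t\}\le u^Ce^{-4t/3}\Psi(u),\qquad0\le t\le u^{3/2}.
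\end{equation}
Put $\delta=\eta^2/(64\sigma)=\eta\sqrt u/64$. H\"older's inequality gives $\xi'+\xi''\le(E_1+E_2)^{2/3}$. Since $(u+\delta)^{3/2}\ge u^{3/2}+cu\eta$, the event $\{\xi'+\xi''\ge u+\delta\}$ obeys the required bound by~\eqref{eq:energy}.

\medskip\noindent\textbf{Step 2}.
Suppose that $\xi'+\xi''<u+\delta$ and $\cR(p_i)\ge u$. Let $z_i\in\mathcal Z$ attain the maximum in~\eqref{eq:split} at $p_i$. Then $(z_i-m(p_i))^2<\sigma\delta=\eta^2/64$, so $z_2-z_1\ge\eta/4$. Moreover,
\[
\cR''(z_i,y_i)\ge u-\xi'>\xi''-\delta.
\]
The rescaled Airy sheet $\cS''(z,y)=\cR''(z,y)-(z-y)^2/\sigma$ therefore satisfies
\[
\square\cS''\bigl((z_1,y_1),(z_2,y_2)\bigr)>-2\delta+\frac2\sigma(z_2-z_1)(y_2-y_1)\ge30\delta>0.
\]
Apply Lemma~\ref{lem:BK} to $\cS''$, conditionally on $\cR'$. The present case has probability at most $\Pp\{\xi''\ge u-\xi',\ \xi'''\ge u-\xi'\}$. On this last event, H\"older's inequality gives
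\[
u\le\xi'+\tfrac12\xi''+\tfrac12\xi'''\le(\tau+\sigma/4)^{1/3}(E_1+E_2+E_3)^{2/3}.
\]
Thus $E_1+E_2+E_3\ge u^{3/2}(1-3\sigma/4)^{-1/2}\ge u^{3/2}+\frac38u\eta$, and~\eqref{eq:energy} applies again.
\end{proof}

\subsection{Distant exceedances}
\begin{proof}[Proof of Proposition~\ref{prop:far}]
By (S1) and relabeling, assume that $\beta=d$, so $\alpha\ge-4$. Use~\eqref{eq:split} with $\tau=d^{-1/2}$. Write $Q_i=I_i\times J_i$, $m(Q_i)=[m_i,m_i+1]$ and $\mathcal Z_i=[m_i-1,m_i+2]$. Then $m_2-m_1\ge\sqrt d-4$. With $h=d^{1/12}$, let $\mathcal T$ be the event that
\[
|\cR'(x,z)|\le\tau^{1/3}h(1+|z-m_i|),\qquad|\cR''(z,y)|\le h(1+|z-m_i|)
\]
for $i=1,2$ and all $x\in I_i$, $y\in J_1\cup J_2$, $z\in\R$. By (S2) and a union bound,
\[
\Pp(\mathcal T^c)\le Cd^{2/3}e^{-cd^{1/8}}\le Ce^{-d^{1/9}}.
\]
Since $1/\tau$ is much larger than $h$, on $\mathcal T$ the maximum in~\eqref{eq:split} for $p\in Q_i$ is attained in $\mathcal Z_i$. So $X_i:=\max_{Q_i}(\phi_i+\cR)$ is within $\eps:=3\tau^{1/3}h=3d^{-1/12}$ of
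\[
X_i'':=\max_{(x,y)\in Q_i,\ z\in\mathcal Z_i}\Bigl\{\phi_i(x,y)+\cR''(z,y)-\frac{(z-m(x,y))^2}{\sigma\tau}\Bigr\}.
\]
Also on $\mathcal T$, for all $(z_i,y_i)\in\mathcal Z_i\times J_i$,
\[
\square\cS''\bigl((z_1,y_1),(z_2,y_2)\bigr)\ge2(\sqrt d-7)(d-1)-12h>0.
\]
Lemma~\ref{lem:BK} now gives
\[
\Pp(A_1\cap A_2)\le\prod_{i=1}^2\Pp\{X_i''\ge-\eps\}+\Pp(\mathcal T^c)\le\prod_{i=1}^2\Pp\{X_i\ge-2\eps\}+4\Pp(\mathcal T^c).
\]
Finally, $\eps\sqrt{u_i}\le3d^{-1/18}$, so~\eqref{eq:shift} bounds $\Pp\{X_i\ge-2\eps\}$ by $(1+Cd^{-1/18}+Ce^{-cu_i})\Pp(A_i)$.
\end{proof}

\section{Poisson approximation}\label{sec:poisson}

\subsection{The choice of a grid}
A \emph{grid} is a family $\mathcal G_s=\{Q_{s+k}:k\in\mathbb Z^2\}$ with $s\in[0,1]^2$. Write $p_Q(a)=\Pp\{X(Q)>a\}$. Then $\Lambda(a)$ is the average of $\sum_{Q\in\mathcal G_s}p_Q(a)$ over $s$. Since a unit square meets at most nine squares of a grid,
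\begin{equation}\label{eq:grid}
\sum_{Q\in\mathcal G_0}p_Q(a)\le9\Lambda(a).
\end{equation}
By Proposition~\ref{prop:tail} and admissibility, $\Lambda$ is finite and continuous for $a\ge\max\phi+u_0$, and it decreases to zero.

\begin{lemma}\label{lem:grid}
Let $D=a_0-\max\phi$ be large, and put $\Lambda_0=\Lambda(a_0)$ and $\eta=K(\log D)/D$, where $K$ is a large absolute constant. There is a grid $\mathcal G$ with $\sum_{Q\in\mathcal G}p_Q(a_0)=(1+O(\eta))\Lambda_0$ such that, for all $a\ge a_0$ and $\mathcal F\subset\mathcal G$,
\[
\Bigl|\Pp\{X(Q)\le a\text{ for all }Q\in\mathcal F\}-\exp\Bigl\{-\sum_{Q\in\mathcal F}p_Q(a)\Bigr\}\Bigr|\le C\eta(\Lambda_0+\Lambda_0^2).
\]
\end{lemma}
\begin{proof}
\textbf{Step 1}. We choose the grid and treat touching squares. Let $\cE=\{\phi+\cR\ge a_0\}$, a compact set. A \emph{cluster} is a nonempty subset of $\cE$ with diameter at most $2\eta$, at distance more than $3$ from the rest of $\cE$. Distinct clusters are disjoint; let $Z$ be their number. Let $Z'$ count the squares of $\mathcal G_0$ that contain a point of $\cE$ belonging to no cluster. Such a point has another point of $\cE$ at a distance in $[\eta,4]$. Apply Proposition~\ref{prop:near} to each pair of squares of $\mathcal G_0$ within distance $4$, with $u\ge D$ the smaller depth. Since $u\eta\ge K\log u$, \eqref{eq:tail} and~\eqref{eq:grid} give $\Ee Z'\le\Lambda_0/D$.

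Call a square occupied if it meets $\cE$, and let $V_s$ count the occupied squares of $\mathcal G_s$. Then $V_s\ge Z$, while
\[
\int_{[0,1]^2}V_s\,ds=\operatorname{Area}\{p:Q_p\cap\cE\ne\emptyset\}\le(1+2\eta)^2Z+4Z'.
\]
The left side has expectation $\Lambda_0$, so $\Ee Z\ge(1-C\eta)\Lambda_0$. Choose $s$ with $\Ee V_s\le\Lambda_0$ and put $\mathcal G=\mathcal G_s$. This gives the first assertion and $\Ee(V_s-Z)\le C\eta\Lambda_0$.

A cluster occupying $k$ squares contributes $k-1$ to $V_s-Z$, and these squares touch no other occupied square. Every remaining occupied square contributes $1$. So at most $2(V_s-Z)$ occupied squares have an occupied neighbor. For all $a\ge a_0$, it follows that
\[
\sum_{Q\ne Q'\text{ touching}}\Pp\{X(Q)>a,\ X(Q')>a\}\le C\eta\Lambda_0.
\]

\medskip\noindent\textbf{Step 2}. Fix $a\ge a_0$. Let $Q$ and $Q'=Q+(\alpha,\beta)$ be disjoint squares of $\mathcal G$ with depths $u\le u'$ at level $a$. Put $d=\max(|\alpha|,|\beta|)$, and let $\gamma(Q,Q')$ be the covariance of their exceedance indicators.

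If $d\le(2u)^{18}$, Proposition~\ref{prop:near} with separation $1$ gives $\gamma(Q,Q')\le u^Ce^{-cu}p_Q$. The sum over such $Q'$ is at most $p_Q/D$.

For $d>(2u)^{18}$, we claim that
\begin{equation}\label{eq:gamma}
\gamma(Q,Q')\le CD^{-1}p_Qp_{Q'}+Ce^{-d^{1/12}}.
\end{equation}
If $d\le(u')^{18}$, this follows from $p_{Q'}\le e^{-(u')^{3/2}}$. Otherwise, let $(x,y)$ and $(x',y')$ maximize $\phi$ over $Q$ and $Q'$. By~\eqref{eq:phi},
\[
2a\ge\phi(x,y')+\phi(x',y)=2a-u-u'-2(x'-x)(y'-y).
\]
Hence $(x'-x)(y'-y)\ge-u'\ge-d$, which implies $\alpha\beta\ge-4d$. Proposition~\ref{prop:far} now gives~\eqref{eq:gamma}. The last term of~\eqref{eq:gamma}, summed over $Q'$ with $d>(2u)^{18}$, is at most $u^Ce^{-(2u)^{3/2}}\le p_Q/D$.

\medskip\noindent\textbf{Step 3}. All covariances are nonnegative, and their total is at most $C\eta(\Lambda_0+\Lambda_0^2)$. Lemma~\ref{lem:newman}, applied to finite subfamilies increasing to $\mathcal F$, compares the probability in question with $\prod_{\mathcal F}(1-p_Q)$. This product differs from the exponential by at most $\sum p_Q^2\le\Lambda_0/D$.
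\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}
\begin{proof}
If $\Lambda(a)\le\log D$, part (a) follows from Lemma~\ref{lem:grid} with $a_0=a$. Otherwise, apply the lemma at a level $a'>a$ with $\Lambda(a')=\log D$. It shows that $\Pp\{X\le a\}\le\Pp\{X\le a'\}\le C(\log D)^3/D$, while $e^{-\Lambda(a)}\le1/D$.

Under the assumption of (b), part (a) and monotonicity imply that $\Lambda_n(\max\phi_n+K)\to\infty$ for every fixed $K$. So $a_n$ exists and $D_n:=a_n-\max\phi_n\to\infty$. Let $u_p\ge D_n$ be the depth of $Q_p$ at level $a_n$. Define $\nu_n$ as the law of $2\sqrt{u_p}$ under the probability measure $\Pp\{X_n(Q_p)>a_n\}\,dp$. By~\eqref{eq:shift},
\begin{equation}\label{eq:mixture}
\Lambda_n(a_n+t)=(1+o(1))\int e^{-\theta t}\,\nu_n(d\theta)\qquad\text{uniformly for }|t|\le D_n^{-1/4}.
\end{equation}
With (a), this proves (b) in that range. Since $\theta\ge2\sqrt{D_n}$, the integral tends to $0$ at the right endpoint and to $\infty$ at the left endpoint. Monotonicity in $t$ covers the remaining values.
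\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:growth}}\label{sec:main}

\subsection{The criterion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We normalize so that $\max\phi_n=0$.

\medskip\noindent\textbf{Step 1}. Each of (i) and (ii) implies that $X_n\to\infty$ in probability. Indeed, suppose that $\Pp\{X_n\le K\}\ge\delta>0$ along a subsequence. We may take $K$ as large as we wish. Theorem~\ref{thm:poisson}(a) and~\eqref{eq:grid} then give $\sum_{\mathcal G_0}p_Q(K)\le C_1$, with $C_1$ independent of $n$. By~\eqref{eq:shift}, a square of depth $u$ at a level $a\ge K$ satisfies
\begin{equation}\label{eq:step}
p_Q(a+1)\le e^{-\sqrt u}\,p_Q(a).
\end{equation}
Iterating, $\Psi(t)\le\Pp\{X_n>t\}\le C_2e^{-ct^{3/2}}$ for $t\ge0$, and the lower bound holds for all $t$. Thus $X_n$ has a nondegenerate subsequential limit whose upper tail is lighter than any exponential. By convergence of types, (i) fails.

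By~\eqref{eq:step}, we can fix $L$ so that the squares with $\max_Q\phi_n\le-L$ contribute at most $\Psi(K+1)/2$ to $\sum p_Q(K+1)$. With probability at least $\Psi(K+1)/2$, the maximizer then lies in one of the other squares. There are at most $C_1/\Psi(K+L)$ of these, so the maximum of $\cR$ over them is tight. Hence $U_n$ does not tend to infinity in probability, and (ii) fails.

From now on, let $a_n,D_n,u_p,\nu_n$ be as in the proof of Theorem~\ref{thm:poisson}(b). By~\eqref{eq:tail}, uniformly in $p$,
\begin{equation}\label{eq:overshoot}
\Pp\{\max\nolimits_{Q_p}\cR>u_p+1\}=o\bigl(\Pp\{X_n(Q_p)>a_n\}\bigr).
\end{equation}
If the maximizer lies in $Q_p$, $X_n>a_n-1$, and the event on the left does not occur, then $|U_n-u_p|\le1$.

\medskip\noindent\textbf{Step 2}. Assume (i). Since $\Pp\{X_n\le a_n\}\to e^{-1}$, (i) holds with our choice of $a_n$. By Theorem~\ref{thm:poisson}(b), $\int e^{-\theta b_nz}\nu_n(d\theta)\to e^{-z}$ for all $z$. The continuity theorem for Laplace transforms gives $b_n\theta\to1$ in $\nu_n$-probability. In particular, $b_n=O(D_n^{-1/2})\to0$.

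Call $p$ \emph{good} if $|4b_n^2u_p-1|\le\eps_n$, where $\eps_n\to0$ so slowly that the good $p$ contribute $1-o(1)$ to $\Lambda_n(a_n)$. Fix $z$. By~\eqref{eq:shift}, they contribute $e^{-z}+o(1)$ to $\Lambda_n(a_n+b_nz)$. By~\eqref{eq:mixture}, the other $p$ contribute $o(1)$.

Suppose that $X_n>a_n+b_nz$ and $|4b_n^2U_n-1|>\eps$, with $\eps>0$ fixed. The squares $Q_p$ containing the maximizer correspond to a set of $p$ of area one. For large $n$, each such $p$ is either not good or satisfies $\max_{Q_p}\cR>u_p+1$. Integrating in $p$ and using~\eqref{eq:overshoot}, we see that this event has probability $o(1)$. Letting $z\to-\infty$ proves (ii).

\medskip\noindent\textbf{Step 3}. Assume (ii). Choose $\eps_n\to0$ with $\eps_n/b_n^2\to\infty$ and $\Pp\{|4b_n^2U_n-1|>\eps_n/2\}\to0$, and define good squares as in Step 2. Fix $z$. By~\eqref{eq:mixture}, there are $t_n\to0$ with $\Lambda_n(a_n+t_n)=e^{-z}$. Take the grid $\mathcal G$ of Lemma~\ref{lem:grid} at the level $\min(a_n,a_n+t_n)$, and let $\mathcal F$ consist of its good squares.

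Let $a$ be $a_n$ or $a_n+t_n$. If $X_n>a$ but no good square exceeds $a$, the maximizer lies in a square that is not good. By~\eqref{eq:overshoot} and the choice of $\eps_n$, this has probability $o(1)$. Lemma~\ref{lem:grid} and Theorem~\ref{thm:poisson}(a) therefore give
\[
\sum_{Q\in\mathcal F}p_Q(a_n)\to1,\qquad\sum_{Q\in\mathcal F}p_Q(a_n+t_n)\to e^{-z}.
\]
For $Q\in\mathcal F$, \eqref{eq:shift} gives $p_Q(a_n+t_n)=p_Q(a_n)\exp\{-(1+O(\eps_n))t_n/b_n+o(1)\}$. Hence $t_n/b_n\to z$. Since $\Pp\{X_n\le a_n+t_n\}\to e^{-e^{-z}}$ and $z$ is arbitrary, (i) follows.
\end{proof}

\subsection{The growth condition}
\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Write $\lambda=\lambda_N$, so that $\Psi(t\lambda^2)=N^{-t^{3/2}+o(1)}$ for fixed $t>0$.

(a) Fix a small $\eps>0$. For large $N$, we have $\phi(x,y)\le\eps\lambda^2-(x-y)^2/2$ everywhere, and at least $cN$ squares of $\mathcal G_0$ have $\max_Q\phi\ge-\eps\lambda^2/2$. By~\eqref{eq:tail} and~\eqref{eq:grid}, $\Lambda((1-\eps)\lambda^2)\to\infty$. Theorem~\ref{thm:poisson}(a) shows that $\cM_N>(1-\eps)\lambda^2$ with probability tending to one. By~\eqref{eq:tail} and a union bound, also with probability tending to one,
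\[
\cR(x,y)\le(1+\eps)\lambda^2+\eps(x-y)^2\qquad\text{for all }x\in\R,\ y\in[0,N].
\]
At the maximizer, these bounds give $(x-y)^2=O(\eps\lambda^2)$ and $U=(1+O(\eps))\lambda^2$. Theorem~\ref{thm:main} applies with $b_N=1/(2\lambda)$. For bounded $\bar f$, the argument uses only the number of unit intervals met by the observation set.

(b) Let $a$ be a level at which $\Lambda=1$ for flat data and the interval $[0,N]$. By~\eqref{eq:tail}, $a\sim\lambda^2$. Let $f_N$ equal $\eps\lambda^2$ at $n\le N/3$ consecutive integers starting from $\lceil N/3\rceil$, and $0$ elsewhere. For these data, write $\Lambda=\Lambda'+\Lambda''$, where $\Lambda'$ comes from the squares whose $x$-side contains one of these integers.

By~\eqref{eq:tail}, $\Lambda'(a)=nN^{-(1-\eps)^{3/2}+o(1)}$, and adding one integer changes $\Lambda'(a)$ by $o(1)$. We can thus choose $n=o(N)$ so that $\Lambda'(a)\to1$. For flat data, the same squares contribute $O(n/N)$ by (S1). Hence $\Lambda''(a)\to1$.

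In both integrals, \eqref{eq:tail} shows that squares farther than $\sqrt\lambda$ from the diagonal contribute $O(e^{-c\lambda^2})$, even at level $a-1$. The other squares have depth $(1-\eps+o(1))\lambda^2$ in $\Lambda'$ and $(1+o(1))\lambda^2$ in $\Lambda''$. By~\eqref{eq:shift},
\[
\Lambda\bigl(a+z/(2\lambda)\bigr)\longrightarrow e^{-\sqrt{1-\eps}\,z}+e^{-z}.
\]
Theorem~\ref{thm:poisson}(a) gives the stated limit for the data $f_N$.

Finally, let $f=\sum_kf_{N_k}$ with $N_k$ increasing rapidly. This function satisfies the growth bound. The contribution of the earlier spikes to $\cM_{N_k}$ is bounded by a finite random variable that does not depend on $N_k$. The later spikes are far from $[0,N_k]$ and are suppressed by the parabola. So the $N_k$ can be chosen such that $f$ and $f_{N_k}$ give the same $\cM_{N_k}$ with probability tending to one. The limit is not of Gumbel type, and the last assertion follows by convergence of types.
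\end{proof}

\section{Proof of Theorem~\ref{thm:peaks}}\label{sec:peaks}

In this section, constants may depend on $f$. Put $\lambda=\lambda_N$, $T=1/\lambda$, $k=\lfloor\sqrt\lambda\rfloor$ and $\eta=T/k\ge\lambda^{-3/2}$. We abbreviate $\cH(I)=\cH_\lambda(f|_I)$ and evaluate $\omega$ in~\eqref{eq:omega} at $a=a_N$.

\subsection{Blocks and gaps}
Suppose that $I_1<I_2<\cdots$ are compact intervals separated by at least $\eta$. Lemma~\ref{lem:mu}(b) gives
\[
\mu(E_{f|_{I_i}}\cap E_{f|_{I_j}})\le4e^{-\lambda^2\eta|i-j|}\max\{\cH(I_i),\cH(I_j)\}.
\]
By Bonferroni's inequality, uniformly over such finite families,
\begin{equation}\label{eq:additive}
\cH\Bigl(\bigcup I_j\Bigr)=(1+o(1))\sum\cH(I_j).
\end{equation}
A unit interval has $\cH\le e^{C\lambda}$. As $\bar f$ is bounded, $\cH([0,N])=Ne^{O(\lambda)}$ and $a_N=\lambda^2+O(1)$. In particular, $F_N(0)$ and the increments of $F_N$ over unit intervals tend to zero.

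Apply~\eqref{eq:additive} to the intervals $[j\eta,(j+1)\eta]\subset[0,N]$, separately for even and odd $j$. The sum of $\cH$ over all of them is at most $3\cH([0,N])$. So some residue class of $j$ modulo $k+1$ carries a sum of at most $3\cH([0,N])/k$. We call the intervals in this class, on the whole line, \emph{gaps}. The closed intervals of length $T$ between them are \emph{blocks}. Uniformly in $y\in[0,N]$,
\begin{equation}\label{eq:blocks}
\sum_{\text{blocks }I\subset[0,y]}\cH(I)=(F_N(y)+o(1))\,\cH([0,N]).
\end{equation}

Let each of $I,J$ be a block or a gap, with left endpoints $x_0,y_0$, and put $\Delta=x_0-y_0$. By (S1),
\begin{equation}\label{eq:shear}
\cS(x_0+x,y_0+y)\overset{d}{=}\cS(x,y)-\Delta^2-2\Delta(x-y)
\end{equation}
as fields. Thus~\eqref{eq:upper} gives
\begin{equation}\label{eq:rect}
\Pp\Bigl\{\max_{I\times J}(f+\cS)>a_N+\frac z{2\lambda}\Bigr\}\le2\omega\,e^{-z-2\lambda\Delta^2+4|\Delta|}\,\cH(I)\,(4\lambda^2|J|+C).
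\end{equation}
Call $Q=I\times J$ a \emph{main box} if $I,J$ are blocks in $[0,N]$, $|\Delta|\le\lambda^{-1/3}$, and $\max_If\ge-\lambda^{1/5}$. For a main box, set
\[
w_Q=\omega e^{-2\lambda\Delta^2}\cH(I)=N^{-1+o(1)},\qquad m_Q=4\lambda w_Q,\qquad t_Q=F_N(y_0).
\]
For fixed $I$, the sum of $e^{-2\lambda\Delta^2}$ over all blocks $J$ is asymptotic to $\lambda\sqrt{\pi/(2\lambda)}$. Neither the factor $e^{4|\Delta|}$ nor the restriction $|\Delta|\le\lambda^{-1/3}$ changes this. The centering~\eqref{eq:aN} is chosen so that
\[
4\lambda^2\sqrt{\frac{\pi}{2\lambda}}\;\omega\,\cH([0,N])\longrightarrow1.
\]
The blocks in $[0,N]$ with $\max_If<-\lambda^{1/5}$ have total $\cH$ at most $C\lambda^2Ne^{-2\lambda^{6/5}}=o(\cH([0,N]))$. The rectangles near or beyond the ends of $[0,N]$ contribute at most $e^{O(\lambda)}/N$. A gap $J$ has $4\lambda^2|J|+C=o(\lambda)$. Together with~\eqref{eq:blocks}, this proves two facts.
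\begin{enumerate}
\item[(P1)] The measure $\sum_Qm_Q\delta_{t_Q}$, summed over main boxes, converges weakly to Lebesgue measure on $[0,1]$.
\item[(P2)] For fixed $z$, the sum of~\eqref{eq:rect} over all other rectangles meeting $\R\times[-2,N+2]$ tends to zero.
\end{enumerate}

\subsection{The profile in one box}
For a main box $Q$, define
\[
Y_Q(s)=2\lambda\Bigl(\max_{x\in I}\bigl\{f(x)+\cS(x,y_0+\tfrac s{4\lambda^2})\bigr\}-a_N\Bigr),\qquad0\le s\le4\lambda.
\]
Let $\mathcal C$ be the space of nonnegative continuous functions on $\R$ that vanish at infinity, with the supremum norm. We extend a function $\xi$ from a compact interval to $\R$ by $\xi(s)=\xi(s')e^{-|s-s'|}$, where $s'$ is the nearest point of the interval. Let $\xi_Q\in\mathcal C$ be the extension of $e^{Y_Q}$. Let $\Theta\xi$ be the translate of $\xi$ whose leftmost maximizer is $0$, with $\Theta0=0$. The map $\Theta$ is translation invariant, and it is continuous at functions with a unique maximizer.

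\begin{lemma}\label{lem:profile}
Let $\Phi$ be a bounded Lipschitz function on $\mathcal C$ that vanishes on $\{\|\xi\|\le\delta\}$ for some $\delta>0$. Uniformly over main boxes,
\[
\Ee\Phi(\Theta\xi_Q)=m_Q\Bigl(\int_\R\Ee\Phi(e^{z+\cB})\,e^{-z}dz+o(1)\Bigr).
\]
If $\|\xi_Q'-\xi_Q\|\le o(1)(1+\|\xi_Q\|)$ outside an event of probability $o(m_Q)$, then $\Ee|\Phi(\Theta\xi_Q')-\Phi(\Theta\xi_Q)|=o(m_Q)$.
\end{lemma}
\begin{proof}
The first assertion says that $m_Q^{-1}\Pp\{\Theta\xi_Q\in\cdot\}$ converges weakly on each set $\{\|\xi\|>\delta\}$. The limit is carried by continuity points of $\Theta$, so the second assertion follows from the first. For the same reason, we may drop the last term in~\eqref{eq:shear}, which changes $Y_Q$ by at most $4|\Delta|=o(1)$. Denote the resulting process by $Y$, and write $w=w_Q$.

\medskip\noindent\textbf{Step 1}.
Let $\psi$ be upper semicontinuous on $[0,4\lambda]$ with $|\max\psi|\le\lambda$. Lemma~\ref{lem:small} gives, uniformly,
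\begin{equation}\label{eq:local1}
\Pp\{\max(Y+\psi)>0\}=(1+o(1))\,w\,\mu\{\max(\zeta+\psi)>0\}.
\end{equation}
The main term in~\eqref{eq:first} for this probability is $w$ times the $\mu$-integral, over $\{\max(\zeta+\psi)>0\}$, of a function that is bounded by one and does not depend on $\psi$. The union of two such events is again of this form. So if $E$ is the intersection or the difference of two such events, inclusion--exclusion gives
\begin{equation}\label{eq:local2}
\Pp\{Y\in E\}\le w\,\mu(E)+w^{3/2}.
\end{equation}
Here we used $\rho\le we^{O(\lambda)}$.

\medskip\noindent\textbf{Step 2}.
We prove convergence on bounded windows. Fix $L>0$, and let $\bar Y$ be the truncation of $Y$ to $[-L,L]$. The variable $|\bar Y(s)-\bar Y(s')|^{24}$ is a mixture, with bounded total weight, of indicators of the events $\{Y(s)>v,\,Y(s')\le v'\}$ and of their versions with $s,s'$ exchanged, where $-L<v'<v<L$. For $|s-s'|\le1$, \eqref{eq:local2} bounds its expectation by $C_L(w|s-s'|^{12}+w^{3/2})$. By (S2), the expectation is also at most $C\lambda^8|s-s'|^8$. Use the first bound when $|s-s'|\ge w^{1/4}$ and the second otherwise. This gives
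\[
w^{-1}\,\Ee|\bar Y(s)-\bar Y(s')|^{24}\le C_L|s-s'|^2.
\]
Fix $K\ge2$ and let $j\in[K,4\lambda-K]$. Consider $w^{-1}$ times the law of $\bar Y(j+\cdot)$ on $C[-K,K]$, restricted to $\{\max\bar Y>-L\}$. These measures have convergent masses by~\eqref{eq:local1}, and they are tight by Kolmogorov's criterion. Taking $\psi$ finite at only finitely many points in~\eqref{eq:local1} identifies the limit. Moreover, $\Pp\{\max_{[j-K,j+K]}Y>L\}\le C_Kwe^{-L}$. Letting $L\to\infty$, we obtain, uniformly in $j$,
\begin{equation}\label{eq:window}
w^{-1}\,\Ee F\bigl(e^{Y(j+\cdot)}\bigr)\longrightarrow\int F(e^\zeta)\,\mu(d\zeta)
\end{equation}
for every bounded, almost everywhere continuous $F$ on $C[-K,K]$ that vanishes near $0$.

\medskip\noindent\textbf{Step 3}.
Split $\Ee\Phi(\Theta e^Y)$ according to the interval $[j,j+1)$, $j\in\mathbb Z$, containing the leftmost maximizer. The terms with $j$ within $K$ of $0$ or $4\lambda$ contribute $O(Kw)=o(m_Q)$. In each other term, replace $e^Y$ by the extension of its restriction to $[j-K,j+K]$. Fix $\eps<\delta$ and consider the event
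\[
\Bigl\{\max_{[j,j+1]}e^Y>\eps,\ \max_{|s-j|\ge K}e^{Y(s)}>\eps\Bigr\}.
\]
Its probability is at most $Cw\eps^{-1}e^{-K/4}+w^{3/2}$, by~\eqref{eq:local2} and Lemma~\ref{lem:mu}(b). Outside it, the replacement changes the integrand by at most $C\eps\mathbf 1\{\max_{[j,j+1]}e^Y>\delta\}$. The same estimates hold under $\mu$. Apply~\eqref{eq:window}, then let $K\to\infty$ and $\eps\downarrow0$. Each of the $4\lambda+O(K)$ terms equals
\[
w\Bigl(\int\Phi(\Theta e^\zeta)\mathbf 1\{s^*\in[0,1)\}\,\mu(d\zeta)+o(1)\Bigr),
\]
and Lemma~\ref{lem:mu}(c) evaluates the integral.
\end{proof}

\subsection{The extremal process}
\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
\textbf{Step 1}. We show that the main boxes are asymptotically independent. Take a mesh of $[0,4\lambda]$ with spacing between $\lambda^{-14}$ and $\lambda^{-13}$. Let $\mathbf Y_Q$ be the vector of indicators of $\{Y_Q(s)>v\}$, with $s$ in the mesh, $v\in\lambda^{-1}\mathbb Z$ and $|v|\le\log\lambda$. It has at most $\lambda^{17}$ entries. By (S2) and~\eqref{eq:rect}, outside an event of probability $o(m_Q)$, the process $Y_Q$ stays below $\log\lambda$ and oscillates by $O(1/\lambda)$ between mesh points. Rounding and interpolation therefore produce a function $\xi_Q'$ of $\mathbf Y_Q$ to which Lemma~\ref{lem:profile} applies.

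Each entry of $\mathbf Y_Q$ is an exceedance indicator for a function of the form~\eqref{eq:phi}, with depth $(1+o(1))\lambda^2$ and probability at most $Cm_Q$. Distinct main boxes $Q,Q'$ are at distance at least $\eta$. By Proposition~\ref{prop:near} and~\eqref{eq:tail},
\[
\Cov(|\mathbf Y_Q|,|\mathbf Y_{Q'}|)\le\lambda^Ce^{-c\sqrt\lambda}(m_Q+m_{Q'}).
\]
The sum over pairs within distance $\lambda^{700}$ tends to zero. For the other pairs, Proposition~\ref{prop:far} applies, since all main boxes are close to the diagonal. Their total is at most
\[
C\lambda^{34}\Bigl[\bigl(\lambda^{-700/18}+e^{-c\lambda^2}\bigr)\Bigl(\sum m_Q\Bigr)^2+N^2\lambda^4e^{-\lambda^{700/9}}\Bigr]\longrightarrow0.
\]

Let $\Phi\ge0$ be bounded and Lipschitz on $[0,1]\times\mathcal C$, and zero for $\|\xi\|\le\delta$. Lemmas~\ref{lem:newman} and~\ref{lem:profile}, with (P1), give
\[
\Ee\exp\Bigl\{-\sum_Q\Phi(t_Q,\Theta\xi_Q)\Bigr\}\longrightarrow\exp\Bigl\{-\int_0^1\!\!\int_\R\Ee\bigl[1-e^{-\Phi(t,e^{z+\cB})}\bigr]e^{-z}\,dz\,dt\Bigr\}.
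\]
Thus the points $(t_Q,\Theta\xi_Q)$ converge, on each set $\{\|\xi\|>\delta\}$, to the points $(t,e^{z+\cB})$ of the claimed Poisson process.

\medskip\noindent\textbf{Step 2}. Fix $z_1<z_0$. By (P2) and Proposition~\ref{prop:near}, the following hold with probability tending to one. Only main boxes exceed the level $a_N+z_1/(2\lambda)$ in $\R\times[-2,N+2]$, and any two that do are at distance more than $3$. The peaks above this level are then exactly the leftmost maximizers in the boxes with $\|\xi_Q\|>e^{z_1}$. Within distance one of such a peak, the rescaled function $e^{2\lambda(\fh-a_N)}$ differs from $\xi_Q$ by at most $e^{z_1}$. Also $F_N(y)=t_Q+o(1)$ at the peak.

Let $z_1\to-\infty$. Since $e^{\cB}$ is strictly positive, taking logarithms gives the locally uniform convergence of the profiles. On the same event, $\cM_N>a_N+z_0/(2\lambda)$ exactly when some peak exceeds this level. This gives~\eqref{eq:gumbel}.
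\end{proof}

\begin{remark}
If $f$ is bounded and Lipschitz, apply~\eqref{eq:additive} and Lemma~\ref{lem:mu}(a) to intervals of length $\lambda^{-5/4}$ with gaps $\eta$. This gives $\cH([0,N])\sim4\lambda^2\int_0^Ne^{2\lambda f}$. Up to $o(1/\lambda)$, the centering is then the flat one plus
\[
\frac1{2\lambda}\log\Bigl(\frac1N\int_0^Ne^{2\lambda f(x)}\,dx\Bigr).
\]
\end{remark}

\appendix
\section{The determinant formula}\label{app}
The continuum statistics formula~\cite[Proposition 4.4]{MQR} states that
\[
\Pp\{\fh(y)\le a-g(y)\text{ for all }y\}=\det\bigl(I-\mathbf K^{\operatorname{hypo}(f)}_{1/2}\,\mathbf K^{\operatorname{epi}(a-g)}_{-1/2}\bigr)_{L^2(\R)}
\]
for upper semicontinuous $f,g$ bounded above by $C(1+|x|)$. The determinant is understood after conjugation by a multiplication operator, which does not affect its Fredholm series.

Translate the supports of $f$ and $g$ to $[-T/2,T/2]$. Let $\mathbf S=\exp\{\frac16\partial^3-\frac T2\partial^2\}$, the convolution with
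\[
\frac1{2\pi i}\int_{\lambda+i\R}e^{w^3/6-Tw^2/2+zw}\,dw.
\]
For compactly supported data, the limits defining the scattering operators in~\cite[Section 4.1]{MQR} are already attained on this interval:
\[
\mathbf K^{\operatorname{hypo}(f)}_{1/2}=\mathbf S^*H_f\,\mathbf S,\qquad
\mathbf K^{\operatorname{epi}(a-g)}_{-1/2}=\mathbf S\,\varrho H_g\varrho\,\mathbf S^*,
\]
where $\varrho$ is the reflection $v\mapsto a-v$.

Let $\mathbf E$ be multiplication by $e^{\lambda v}$. The operator $\widetilde{\mathbf S}=\mathbf E^{-1}\mathbf S\mathbf E$ is bounded, since its Fourier multiplier at frequency $k$ has modulus proportional to $e^{-(\lambda-T)k^2/2}$. By~\eqref{eq:H0}, the kernels $\mathbf EH_f\mathbf E$ and $\mathbf E^{-1}\varrho H_g\varrho\mathbf E^{-1}$ are integrable and Hilbert--Schmidt. Conjugating the product of the scattering operators by $\mathbf E$ gives the trace-class operator
\[
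\widetilde{\mathbf S}^*\,(\mathbf EH_f\mathbf E)\,\widetilde{\mathbf S}^2\,(\mathbf E^{-1}\varrho H_g\varrho\,\mathbf E^{-1})\,\widetilde{\mathbf S}^*.
\]
We may move the first factor to the end without changing the determinant. Both $\mathbf S^2\varrho$ and $\varrho(\mathbf S^*)^2$ have kernel $G(a-b-c)$, which proves~\eqref{eq:det}. After weighting, these two kernels are bounded by~\eqref{eq:chi} and the other two are integrable. This justifies the expansion~\eqref{eq:series}.

\end{document}
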